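\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{question}[lemma]{Question}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}

\title[]{On Eto's determinant conjecture for row-factorization matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Eto's conjecture on the determinant of a row-factorization matrix of the Frobenius number for all numerical semigroups of maximal embedding dimension, and in particular for all Arf semigroups. We also prove it for almost all numerical semigroups, counted by genus or by Frobenius number.
\end{abstract}

\maketitle

\section*{Introduction}

Row-factorization matrices, or RF-matrices, were introduced by Moscariello (cf. \cite{M}) to bound the type of almost Gorenstein monomial curves in $\mathbb A^4$. They have since been used to describe defining ideals of numerical semigroup rings (cf. \cite{E}, \cite{HW}, \cite{EMMNSW}), because the difference of two rows is a relation among the generators.

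Let $S$ be a numerical semigroup with $e$ minimal generators and Frobenius number $F$. The determinant of an RF-matrix for $F$ is always a multiple of $F$. It equals $\pm F$ exactly when the differences of the rows generate the whole lattice of relations. Eto conjectured that \emph{some RF-matrix for $F$ has determinant $(-1)^{e+1}F$}; we follow the statement recorded in \cite[Conjecture 5.3]{SY}. S\"uer and Ye\c{s}il verified this for Arf semigroups of multiplicity at most five, and for Arf semigroups whose conductor is a multiple of the multiplicity (cf. \cite{SY}). Every Arf semigroup has maximal embedding dimension, so our first result contains both cases and settles the Arf case completely.

\begin{theorem}\label{med}
Eto's conjecture holds for every numerical semigroup of maximal embedding dimension.
\end{theorem}

Our second result concerns typical semigroups.

\begin{theorem}\label{almost}
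Among the numerical semigroups of genus $g$, the proportion satisfying Eto's conjecture tends to $1$ as $g\to\infty$. The same holds among the numerical semigroups with Frobenius number $F$, as $F\to\infty$.
\end{theorem}

These theorems do not decide the conjecture for all numerical semigroups. Section 1 contains the proof of Theorem \ref{med}, by an explicit construction that applies to any semigroup presented by an Ap\'ery set. In Section 2 we prove Theorem \ref{almost}, and in Section 3 we discuss the scope of the two arguments. For background on numerical semigroups we refer to \cite{RG}.

\section{Maximal embedding dimension}

A \emph{numerical semigroup} is a submonoid $S\subsetneq\mathbb N$ with finite complement. Its \emph{Frobenius number} $F$ is the largest integer outside $S$, its \emph{genus} is $|\mathbb N\setminus S|$, and its \emph{multiplicity} $m$ is its least positive element. The number $e$ of minimal generators is the \emph{embedding dimension}. We say that $S$ has \emph{maximal embedding dimension} if $e=m$.

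\begin{definition}
Let $n_1,\dots,n_r$ be positive integers generating $S$. An \textbf{RF-matrix} for $F$, with respect to these generators, is an $r\times r$ matrix $M=(m_{ij})$ with $m_{ii}=-1$, $m_{ij}\in\mathbb N$ for $i\ne j$, and $\sum_j m_{ij}n_j=F$ for every $i$.
\end{definition}

When no generators are specified, the minimal ones are meant. The $i$-th row amounts to an expression of $F+n_i$ as a sum of generators. Such an expression never involves $n_i$, since $F\notin S$. Reordering the generators does not change $\det M$.

Both of our determinants will be computed by the following elimination.

\begin{lemma}\label{elim}
Let the rows and columns of a square matrix $M$ be indexed by a disjoint union $\Sigma\cup O$. Assume that, for some ordering of $O$, the $O\times O$ block is triangular with all diagonal entries equal to $\eta$. Assume also that adding combinations of the rows in $O$ to the rows in $\Sigma$ makes the latter vanish on the columns in $O$. If $M'$ is the resulting $\Sigma\times\Sigma$ block, then $\det M=\eta^{|O|}\det M'$.
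\end{lemma}

\begin{proof}
The row operations preserve the determinant and produce a block triangular matrix.
\end{proof}

Fix a nonzero $n\in S$. For $i\in\mathbb Z_n$, let $w_i$ be the least element of $S$ in the class $i$. These elements form the \emph{Ap\'ery set} of $S$ with respect to $n$. We have $w_0=0$, and $n,w_1,\dots,w_{n-1}$ generate $S$. If $f\ne0$ is the class of $F$, then $w_f=F+n$ is the largest of the $w_i$. We will prove the following statement, in which $S$ is arbitrary.

\begin{proposition}\label{apery}
With respect to the generators $n,w_1,\dots,w_{n-1}$, there is an RF-matrix for $F$ with determinant $(-1)^{n+1}F$.
\end{proposition}

We first describe the rows that we will use. Let $\varepsilon_1,\dots,\varepsilon_{n-1}$ be the standard basis of $\mathbb Z^{n-1}$, indexed by $\mathbb Z_n\setminus\{0\}$, and put $\varepsilon_0=0$.

\begin{lemma}\label{rows}
For each $i\ne0$ choose $a(i)\in\mathbb Z_n$ with $w_{a(i)}<w_i$, and put $\pi(i)=i+f-a(i)$. Let $B$ be the $(n-1)\times(n-1)$ matrix with rows
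\[
B_i=\varepsilon_i-\varepsilon_{\pi(i)}+\varepsilon_f-\varepsilon_{a(i)} .
\]
Then there is an RF-matrix $M$ for $F$, with respect to $n,w_1,\dots,w_{n-1}$, such that $n\det M=(-1)^{n+1}F\det B$.
\end{lemma}

\begin{proof}
The integer $F+w_i-w_{a(i)}$ exceeds $F$, so it lies in $S$. Its class is $\pi(i)$. Hence
\[
F+w_i=w_{a(i)}+w_{\pi(i)}+c_in\qquad\text{for some }c_i\in\mathbb N.
\]
We use this expression for the row of $w_i$, and $F+n=w_f$ for the row of $n$.

Replace the first column of $M$ by the combination of all the columns whose coefficients are the generators. This multiplies the determinant by $n$, and every entry of the new column is $F$. Now subtract the first row from the others. The first column becomes $(F,0,\dots,0)^T$ and the lower right block becomes $-B$.
\end{proof}

It remains to choose the $a(i)$ so that $\det B=n$. We do this along a chain of subgroups of $\mathbb Z_n$. Put $G_{-1}=\{0\}$, $G_0=\langle f\rangle$ and $a_0=0$. As long as $G_{r-1}\ne\mathbb Z_n$, where $r\ge1$, let $a_r$ be the class outside $G_{r-1}$ for which $w_{a_r}$ is least, and put $G_r=G_{r-1}+\langle a_r\rangle$. The process stops at some $G_k=\mathbb Z_n$, and
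\[
w_{a_0}<w_{a_1}<\dots<w_{a_k}<w_f .
\]
For $0\le r\le k$ set
\[
d_r=[G_r:G_{r-1}]\ge2,\qquad \sigma_r=f-a_r,\qquad u_r=\varepsilon_f-\varepsilon_{a_r}.
\]
Then $d_0\cdots d_k=n$, and $G_r$ is generated by $\sigma_0,\dots,\sigma_r$. Moreover, $\sigma_r$ generates $G_r/G_{r-1}$.

We say that $i$ receives the \emph{label} $r$ if we choose $a(i)=a_r$. In that case
\begin{equation}\label{row}
\pi(i)=i+\sigma_r,\qquad B_i=\varepsilon_i-\varepsilon_{\pi(i)}+u_r .
\end{equation}
By the \emph{path} from $i$ we mean the sequence $i,\pi(i),\pi(\pi(i)),\dots$, stopped if it reaches $0$. Put $\Sigma=\{f,a_1,\dots,a_k\}$.

\begin{lemma}\label{labels}
The nonzero classes can be labelled, respecting the condition $w_{a(i)}<w_i$, so that:
\begin{enumerate}
\item every path meets $\Sigma\cup\{0\}$;
\item for $1\le r\le k$, the path from $a_r$ first returns to $\Sigma\cup\{0\}$ at $a_r$, having used the label $r-1$ exactly $d_{r-1}$ times and no larger label;
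\item the path from $f$ first returns to $\Sigma\cup\{0\}$ at $a_k$, having used the label $k$ exactly $d_k-1$ times.
\end{enumerate}
\end{lemma}

\begin{proof}
For $1\le r\le k$, consider the coset $C_r=a_r+G_{r-1}$. It is the union of $d_{r-1}$ cosets of $G_{r-2}$, represented by the classes $a_r+j\sigma_{r-1}$ with $0\le j<d_{r-1}$. Give these representatives the label $r-1$. Every other $i\in C_r$ can reach the representative of its coset by adding elements of $\{\sigma_0,\dots,\sigma_{r-2}\}$. Give it the label of the first step of a shortest such route. These labels are allowed, because $w_i\ge w_{a_r}$ on $C_r$.

A path starting in $C_r$ stays in $C_r$ and visits the cosets of $G_{r-2}$ cyclically, leaving each through its representative. In particular it reaches $a_r$, which is the only element of $\Sigma\cup\{0\}$ in $C_r$. This gives (2).

Give the label $r$ to every $i\in G_r\setminus(G_{r-1}\cup C_r)$. This is allowed, because $i\notin G_{r-1}$ and $i\ne a_r$. Since $\sigma_r\equiv-a_r$ modulo $G_{r-1}$, a path starting in $ja_r+G_{r-1}$, with $2\le j<d_r$, enters $C_r$ after $j-1$ steps.

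Give the label $0$ to every $i\in G_0\setminus\{0,f\}$. The path from such a class runs through multiples of $f$ and ends at $0$. This proves (1).

Finally, give $f$ the label $k$. If $k=0$, the path from $f$ reaches $a_0=0$ after $d_0-1$ steps. If $k\ge1$, its first step lands in $(d_k-1)a_k+G_{k-1}$. It enters $C_k$ after $d_k-2$ further steps with label $k$, and then reaches $a_k$ using smaller labels. This proves (3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{apery}]
Use the labels of Lemma \ref{labels}, and let $O$ be the set of nonzero classes outside $\Sigma$. The vectors $u_r$ are supported on $\Sigma$, and by part (1) the map $\pi$ has no cycle inside $O$. By \eqref{row}, the $O\times O$ block of $B$ is therefore triangular with diagonal entries $1$, for a suitable ordering.

To the row of each element of $\Sigma$, add the rows of the classes that its path visits before returning to $\Sigma\cup\{0\}$. The terms $\varepsilon_i-\varepsilon_{\pi(i)}$ telescope. By part (2), the row of $a_r$ becomes
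\[
d_{r-1}u_{r-1}+(\text{a combination of }u_0,\dots,u_{r-2}).
\]
By part (3), and since $\varepsilon_f-\varepsilon_{a_k}=u_k$, the row of $f$ becomes
\[
d_ku_k+(\text{a combination of }u_0,\dots,u_{k-1}).
\]

Order $\Sigma$ as $f,a_1,\dots,a_k$. In the basis $u_0,\dots,u_k$, the new rows form a triangular matrix with diagonal $d_0,\dots,d_k$ whose last row has been moved to the top. Its determinant is $(-1)^kn$. The matrix expressing $u_0,\dots,u_k$ in terms of $\varepsilon_f,\varepsilon_{a_1},\dots,\varepsilon_{a_k}$ is triangular with diagonal $1,-1,\dots,-1$, so its determinant is $(-1)^k$. Lemma \ref{elim} gives $\det B=n$, and Lemma \ref{rows} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{med}]
If $e=m$, the $m$ generators $m,w_1,\dots,w_{m-1}$ are the minimal ones. Apply Proposition \ref{apery} with $n=m$.
\end{proof}

When $F$ and $n$ are coprime we have $k=0$, and every label is $0$. Otherwise that simple choice can fail.

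\begin{example}
Let $S=\langle4,9,11,14\rangle$, so that $F=10$, $f=2$, $k=1$ and $a_1=1$. List the generators as $4,9,14,11$. The matrices
\[
M_1=\begin{pmatrix}-1&0&1&0\\2&-1&0&1\\6&0&-1&0\\3&1&0&-1\end{pmatrix},\qquad
M_2=\begin{pmatrix}-1&0&1&0\\2&-1&0&1\\1&1&-1&1\\3&1&0&-1\end{pmatrix}
\]
are RF-matrices for $10$. The first uses only the label $0$ and is singular. The second is given by Lemma \ref{labels}, and $\det M_2=-10$.
\end{example}

\section{Almost all semigroups}

We will use three known facts about typical numerical semigroups.
\begin{itemize}
\item[(F1)] For every $\epsilon>0$ there is $D$ such that, for every $F$, fewer than $\epsilon2^{F/2}$ semigroups with Frobenius number $F$ have $|m-F/2|>D$ (cf. \cite{B}).
\item[(F2)] For every $\epsilon>0$ there is $D$ such that, for every $g$, the proportion of semigroups of genus $g$ with $|m-F/2|>D$ is less than $\epsilon$ (cf. \cite{S}, \cite{KS}).
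\item[(F3)] For every $\epsilon>0$, the proportion of semigroups of genus $g$ with $|m/g-\gamma|<\epsilon$ tends to $1$, where $\gamma=(5+\sqrt5)/10>0.72$ (cf. \cite{KY}).
\end{itemize}

Fix $D$, and assume throughout that $F$ is large in terms of $D$. Let $N$ be the set of integers in the open interval $(2D,F/2-D)$. For a semigroup $S$ with Frobenius number $F$ and $|m-F/2|\le D$, put
\[
A(S)=\{a\in N\mid F-a\in S\}.
\]
If $a\in N$, then $F-a<2m$. Thus $F-a$ is a minimal generator whenever $a\in A(S)$.

We isolate the additive properties of $A(S)$ that we need. Put $P=\lfloor F^{1/4}\rfloor$ and $I=[0.39F,\,0.41F]$. For $A\subseteq N$ and an integer $p$, write
\[
A_p=\{kp\in A\mid k\in\mathbb N\},\qquad A'_p=\{k(p+1)\in A\mid k\in\mathbb N,\ p\nmid k\}.
\]
These two sets are disjoint.

\begin{definition}
A set $A\subseteq N$ is \textbf{rich} if there is an integer $p\in[P,2P]$ such that:
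\begin{itemize}
\item[(R1)] $p,p+1\in A$; every $kp\in N$ with $k\ge2$ is a sum of two elements of $A_p$; and every $k(p+1)\in N$ with $k\ge2$ and $p\nmid k$ is a sum of two elements of $A'_p$;
\item[(R2)] every multiple of $p$ in $[0.05F,\,0.97F]$ is a sum of two elements of $A_p$;
\item[(R3)] every class modulo $p$ meets $(A_p\cup A'_p)\cap I$;
\item[(R4)] for some $j\equiv F\pmod p$, both $j(p+1)$ and $(j+1-p)(p+1)$ lie in $A'_p\cap I$;
\item[(R5)] every integer in $[0.35F,\,0.51F]$ is a sum of two elements of $A\cap[0.12F,\,0.31F]$.
\end{itemize}
\end{definition}

Any subset of $N$ containing a rich set is rich. The purpose of the definition is to reduce an RF-matrix to a $2\times2$ matrix that we control.

\begin{proposition}\label{richgood}
If $|m-F/2|\le D$ and $A=A(S)$ is rich, then $S$ satisfies Eto's conjecture.
\end{proposition}

\begin{proof}
Index the minimal generators by $X=\{F-n\mid n\text{ is a minimal generator}\}$, and let $v_a$, for $a\in X$, be the standard basis of $\mathbb Z^X$. Then $A\subseteq X$. Every minimal generator lies between $m$ and $F+m$, so $X\subseteq[-0.51F,\,0.51F]$. For elements of $X$, there are two ways to obtain a row indexed by $a$:
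\begin{align*}
a=b+c&\quad\text{gives the row}\quad v_b+v_c-v_a,\\
F+a=b+c+d&\quad\text{gives the row}\quad v_b+v_c+v_d-v_a.
\end{align*}
Put $\Sigma=\{p,p+1\}$ and $O=X\setminus\Sigma$. We choose the rows in $O$ in three rounds.

First take the elements of $(A_p\cup A'_p)\setminus\Sigma$ in increasing order, and use the sums given by (R1).

Next take the remaining $a\le0.35F$. By (R3) there is $d\in(A_p\cup A'_p)\cap I$ congruent to $F+a$ modulo $p$. Since $F+a-d\in[0.08F,\,0.96F]$, (R2) gives $F+a=b+c+d$ with $b,c\in A_p$.

Finally take the remaining $a>0.35F$, and use the sums given by (R5).

Each of these rows involves only its own index, the elements of $\Sigma$, and indices treated earlier. Hence the $O\times O$ block is triangular with diagonal entries $-1$. Moreover, induction on $k$ shows that, modulo the rows of the first round,
\begin{equation}\label{reduce}
v_{kp}\equiv kv_p\ \ (kp\in A_p),\qquad v_{k(p+1)}\equiv kv_{p+1}\ \ (k(p+1)\in A'_p).
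\end{equation}

Now let $j$ be as in (R4). The integers
\[
F+p-j(p+1)\qquad\text{and}\qquad F+p+1-(j+1-p)(p+1)
\]
are multiples of $p$ in $[0.59F,\,0.62F]$. By (R2), each is a sum of two elements of $A_p$. This gives rows of the second kind for $p$ and for $p+1$. Define $\alpha$ by $\alpha p+j(p+1)=F$. By \eqref{reduce}, the two rows reduce to
\[
M'=\begin{pmatrix}\alpha&j\\ \alpha+p+1&j-p\end{pmatrix},\qquad \det M'=-\alpha p-j(p+1)=-F.
\]
By Lemma \ref{elim}, the full matrix has determinant $(-1)^{e-2}(-F)=(-1)^{e+1}F$.
\end{proof}

We now show that rich sets are abundant. We will need the estimate for subsets of a fixed size as well.

\begin{lemma}\label{random}
The proportion of subsets of $N$ that are not rich is $o(1/F)$. For $|N|/2\le s\le|N|$, the proportion of $s$-element subsets that are not rich is $o(1)$, uniformly in $s$.
\end{lemma}

\begin{proof}
Choose $A\subseteq N$ uniformly at random, and put $K=\lceil(\log F)^2\rceil$. Given $t$ disjoint subsets of $N$, each with one or two elements, the probability that $A$ contains none of them is at most $(3/4)^t$.

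Call an integer $p\in[P,2P]$ \emph{eligible} if it divides neither $F$ nor $F+1$. Consider, for all eligible $p$, the individual requirements in (R2)--(R5), together with those in (R1) having $k>K$. There are $O(F^2)$ of them. Each is met as soon as $A$ contains one of at least $K/3$ disjoint sets with one or two elements:
\begin{itemize}
\item in (R1) there are $\lfloor(k-1)/2\rfloor$ pairs $\{k',k-k'\}$ with $0<k'<k/2$, and at most $k/p$ of them contain a multiple of $p$;
\item in (R2) and (R5) we use pairs within $0.005F$ of half the given sum, and there are at least a constant times $F/p$ of them;
\item in (R3) and (R4) there are at least a constant times $F/p^2$ choices. The pairs in (R4) are disjoint, and their members are of the form $k(p+1)$ with $p\nmid k$, because $j\equiv F$ and $j+1-p\equiv F+1$ are distinct nonzero classes modulo $p$.
\end{itemize}
So all these requirements hold, for all eligible $p$, outside an event of probability $O(F^2(3/4)^{K/3})=o(1/F)$.

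It remains to find one eligible $p$ satisfying the rest of (R1). Let $E_p$ be the following event: for both $q=p$ and $q=p+1$ we have $q\in A$, and each $kq$ with $2\le k\le K$ is a sum of two multiples of $q$ in $A$. As $K<p$, the condition $p\nmid k$ is automatic in this range. Fix an absolute constant $L$ such that
\[
2\sum_{k>L}(3/4)^{\lfloor(k-1)/2\rfloor}\le\frac12 .
\]
With probability $4^{-L}$, the first $L$ multiples of $p$ and of $p+1$ all lie in $A$. Conditionally on this, $E_p$ fails with probability at most $1/2$. Thus $E_p$ has probability at least $\delta=4^{-L}/2$.

Now restrict to the even eligible $p$ with $P\le p$ and $p+1<P+P/K$. Since $F$ and $F+1$ have $F^{o(1)}$ divisors, there are at least $P/(3K)$ such $p$. The products $kq$, with $1\le k\le K$ and $P\le q<P+P/K$, are all distinct: if $k>k'$, then
\[
kq\ge(k'+1)P\ge k'(P+P/K)>k'q'.
\]
Hence these events $E_p$ are independent, and they all fail with probability at most $(1-\delta)^{P/(3K)}=o(1/F)$. This proves the first claim.

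Since richness passes to supersets, the proportion of $s$-element sets that are not rich is non-increasing in $s$. The sets of size $\lceil|N|/2\rceil$ make up at least a fraction $1/(|N|+1)$ of all subsets, so the second claim follows from the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{almost}]
Let $S$ have Frobenius number $F$ and $|m-F/2|\le D$, and let $a\in N$. The integer $F-a$ is larger than $m$ and is not a sum of two nonzero elements of $S$. Its sum with any nonzero element of $S$ exceeds $F$. So we may insert it into $S$, or delete it from $S$, and obtain a numerical semigroup with the same $F$ and $m$. Consequently these semigroups split into classes, determined by their elements outside $F-N$, and in each class $S\mapsto A(S)$ is a bijection onto the subsets of $N$.

We first count by Frobenius number. Every subset of the open interval $(F/2,F)$ gives a semigroup with Frobenius number $F$, so there are at least $2^{F/2-1}$ of them. Given $\epsilon>0$, choose $D$ as in (F1). The classes then contain all but a proportion $2\epsilon$ of the semigroups. By Lemma \ref{random} and Proposition \ref{richgood}, the conjecture holds for a proportion $1-o(1)$ of each class. As $\epsilon$ is arbitrary, the claim follows.

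We now count by genus. By (F2) and (F3), we may discard a proportion at most $\epsilon+o(1)$ and assume that $|m-F/2|\le D$ and $m\ge0.7g$. Note that $F\ge g$, so $F$ is large. The members of genus $g$ in a given class correspond to all the subsets of $N$ of one size $s$. Since $1,\dots,m-1$ are gaps lying outside $F-N$, we have
\[
|N|-s\le g-m+1\le\tfrac37m+1,\qquad |N|\ge m-4D-1 .
\]
Thus $s\ge|N|/2$ for large $g$. The second part of Lemma \ref{random} and Proposition \ref{richgood} finish the proof.
\end{proof}

\section{Remarks on the general case}

The determinant of an RF-matrix for $F$ is far from being an invariant of $S$. Fix an integer $t$ and replace $j+1-p$ by $j+1+tp$ in (R4). The proof of Lemma \ref{random} is unchanged, while the second row of $M'$ becomes $(\alpha-t(p+1),\,j+tp)$, so that $\det M'=tF$. Hence, for every fixed $t$, almost every numerical semigroup has an RF-matrix for $F$ with determinant $tF$.

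Both of our proofs rely on $F+n_i$ having many factorizations, and neither handles all semigroups of a fixed embedding dimension. In Section 1 the decisive point is that $w_{\pi(i)}$ is again a generator. If it is not minimal, then passing to the minimal generators replaces it by a sum, and the paths of Lemma \ref{labels} branch. When $e=m-c$, this happens at only $c$ classes, which suggests the following problem.

\begin{question}
Fix $c\ge1$. Does Eto's conjecture hold for every numerical semigroup with $e\ge m-c$, once $m$ is large enough?
\end{question}

\begin{thebibliography}{99}

\bibitem{B} J. Backelin, \emph{On the number of semigroups of natural numbers}, Math. Scand. 66 (1990), 197--215.

\bibitem{E} K. Eto, \emph{Almost Gorenstein monomial curves in affine four space}, J. Algebra 488 (2017), 362--387.

\bibitem{EMMNSW} K. Eto, N. Matsuoka, A. Moscariello, T. Numata, A. Sammartano, K.-i. Watanabe, \emph{The structure of almost symmetric almost complete intersection numerical semigroups}, arXiv:2609.24880.

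\bibitem{HW} J. Herzog, K.-i. Watanabe, \emph{Almost symmetric numerical semigroups}, Semigroup Forum 98 (2019), 589--630.

\bibitem{KS} N. Kaplan, D. Singhal, \emph{The expected embedding dimension, type and weight of a numerical semigroup}, Enumer. Comb. Appl. 3 (2023).

\bibitem{KY} N. Kaplan, L. Ye, \emph{The proportion of Weierstrass semigroups}, J. Algebra 373 (2013), 377--391.

\bibitem{M} A. Moscariello, \emph{On the type of an almost Gorenstein monomial curve}, J. Algebra 456 (2016), 266--277.

\bibitem{RG} J. C. Rosales, P. A. Garc\'ia-S\'anchez, \emph{Numerical Semigroups}, Springer, 2009.

\bibitem{S} D. Singhal, \emph{Distribution of genus among numerical semigroups with fixed Frobenius number}, Semigroup Forum 104 (2022).

\bibitem{SY} M. S\"uer, M. Ye\c{s}il, \emph{Row-factorization matrices in Arf numerical semigroups and defining ideals}, arXiv:2210.14856.

\end{thebibliography}

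\end{document}
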